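\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\<{{\langle}}
\def\>{{\rangle}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}

\title{Symplectic Rank of Links in Thickened Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of an exact formula for the symplectic rank of the
covering group of a link in a thickened surface. The rank is twice the virtual
genus when the surface has minimal genus. For other surfaces it can be larger,
contrary to a theorem of Carter, Silver and Williams. The group of any
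representative of a non-split virtual link nevertheless determines the virtual
genus.
\end{abstract}

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus $g$, and let $\ell$
be a link in the interior of $S\times I$, where $I=[0,1]$. Then $\ell$
represents a virtual link \cite{kauf99,cks}. Its \emph{virtual genus}
$vg(\ell)$ is the least genus of a surface that carries a representative.

Carter, Silver and Williams \cite{csw} attach to $\ell$ an operator group
$\tilde\pi_\ell$ and an integer $rk_s(\tilde\pi_\ell)$, its symplectic rank.
Their main result, Theorem 6.1, asserts that
\begin{equation}\label{claim}
rk_s(\tilde\pi_\ell)=2\,vg(\ell)
\end{equation}
for every representative of a non-split virtual link. \emph{In this generality
the assertion is false.} Example \ref{counter} is a two-crossing diagram of the
virtual unknot, on a surface of genus 2, with symplectic rank 2.

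We prove instead an exact formula, valid for all links, that contains every
case in which (\ref{claim}) is true. A \emph{nonseparating system} is a closed
1-manifold $C\subset S$, possibly empty, such that $S\setminus C$ is connected.
Let $n(\ell)$ be the largest number of components of a nonseparating system $C$
such that $\ell$ can be isotoped off $C\times I$. We show that
$$rk_s(\tilde\pi_\ell)=2\,(g-n(\ell))$$
(Theorem \ref{main}). It follows that $rk_s(\tilde\pi_\ell)\ge 2\,vg(\ell)$ for
every representative, with equality for those of minimal genus (Corollary
\ref{genus}). We also recover, for arbitrary representatives of non-split
virtual links, the conclusion of \cite{csw} that the group determines the
virtual genus (Theorem \ref{determines}).

The upper bound in our formula is the Wirtinger argument of \cite{csw}. The
difficulty is in the lower bound, for which the only earlier argument known to
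us is also in \cite{csw}. There the exterior is first made irreducible with
incompressible boundary. Its group is split over a cyclic subgroup, and the
splitting is realized by an annulus using work of Waldhausen and Scott. One
induction frees the annulus from the link, and another carries the presentation
through successive destabilizations. That argument also takes for granted that
a presentation of small rank can be assumed to omit a standard generator of
$\pi_1S$, although the rank sees only homology classes.

None of these steps is needed here. We apply transversality to the surface
$S\times\{0\}$ rather than to the 3-manifold. Any presentation then divides $S$
into two parts. The homology of one is spanned by operators of the
presentation, and curves in the other can be pushed past the link. Pulling back
the middle of a mapping cylinder in this way is a classical device, which we
take from Stallings \cite{stallings}. From 3-manifold topology the proof of the
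formula uses only Dehn's lemma for annuli \cite{sw58} and Waldhausen's lemma for
straightening annuli \cite{wald68}. The latter is used in \cite{csw} as well.

\section{The covering group and its presentations.}

We recall the definitions of \cite{csw}. Let $X$ be the exterior of $\ell$, with
basepoint in $S\times\{1\}$. Identify $\G=\pi_1S$ with the subgroup of $\pi_1X$
carried by $S\times\{1\}$. The projection $p:X\to S$ induces a retraction
$p_*:\pi_1X\to\G$.

\begin{definition}
The \emph{covering group} $\tilde\pi_\ell$ is the kernel of $p_*$, together with
the action $u^\g=\g^{-1}u\g$ of $\G$. Elements of $\G$ are called
\emph{operators}.
\end{definition}

Thus $\pi_1X=\tilde\pi_\ell\rtimes\G$, and $\tilde\pi_\ell$ is the group of the
preimage of $\ell$ in $\tilde S\times I$, where $\tilde S$ is the universal
cover. It is unchanged by isotopy of $\ell$. An \emph{isomorphism} of covering
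groups is a pair of isomorphisms, one of the groups and one of their operator
groups, compatible with the actions.

A \emph{presentation} $P=\<a_i\mid r_j\>_\G$ expresses $\tilde\pi_\ell$
equivariantly as the free group on symbols $a_i^\g$, $\g\in\G$, modulo all
translates $r_j^\g$ of the relators. The semidirect product of this free group
with $\G$ is the free product of $\G$ and the free group on the $a_i$. Hence
\begin{equation}\label{hat}
\pi_1X=\<\G,\ a_i\mid \hat r_j\>,
\end{equation}
where $\hat r_j$ is $r_j$ with each $a_i^\g$ read as $\g^{-1}a_i\g$.

A diagram $D\subset S$ in which every component has an undercrossing gives a
\emph{Wirtinger presentation}. One lifts $D$ to $\tilde S$ and chooses one lift
of each arc and one lift of each crossing. These supply the generators and the
relators, respectively.

\section{Symplectic rank.}

\begin{definition}
For a presentation $P$, let $W_P\subset H_1(S;\R)$ be the span of the classes of
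the operators occurring in its relators. Let $rk_s(P)$ be the rank of the
intersection form on $W_P$, that is, $\dim W_P/(W_P\cap W_P^\perp)$. The
\emph{symplectic rank} $rk_s(\tilde\pi_\ell)$ is the least value of $rk_s(P)$
over all presentations.
\end{definition}

Automorphisms of $\G$ preserve the intersection form up to sign, so the rank
depends only on the isomorphism class of $\tilde\pi_\ell$.

\begin{theorem}\label{main}
For every link $\ell\subset S\times I$, we have
$rk_s(\tilde\pi_\ell)=2\,(g-n(\ell))$.
\end{theorem}

There is nothing to prove when $g=0$, so assume that $g\ge1$. Call a loop $c$ in
$S$ \emph{clear} if $c\times\{0\}$ and $c\times\{1\}$ are freely homotopic in
$X$.

\begin{lemma}\label{divide}
Let $P$ be any presentation of $\tilde\pi_\ell$. Then $S$ is the union of two
compact subsurfaces $A$ and $B$, possibly empty or disconnected, meeting along
their common boundary, such that every loop in $A$ is clear and every loop in
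$B$ has its homology class in $W_P$.
\end{lemma}

\begin{proof}
Let $R$ be a wedge of circles, with one circle $e_\g$ for each operator $\g$
occurring in the relators. Build a 2-complex $Z\supset R$ by adding a loop for
each $a_i$ and a 2-cell for each $r_j$, reading $a_i^\g$ as
$e_\g^{-1}a_ie_\g$. Form
$$Y=S\ \cup\ (R\times[0,1])\ \cup\ Z$$
by attaching $R\times\{0\}$ to $S$ so that $e_\g$ represents $\g$, and
identifying $R\times\{1\}$ with $R\subset Z$. By van Kampen's theorem and
(\ref{hat}), $\pi_1Y=\pi_1X$, with $S\subset Y$ carrying the subgroup $\G$. Let
$h:Y\to[0,1]$ be $0$ on $S$, $1$ on $Z$, and the second coordinate on the
cylinder.

Since $S$ is a 2-complex, the homomorphism
$\pi_1(S\times\{0\})\to\pi_1X=\pi_1Y$ is induced by a map $f:S\to Y$. Choose a
smooth function $\varphi:S\to\R$ within $1/4$ of $h\circ f$ and having $1/2$ as
a regular value. Put $A=\{\varphi\le1/2\}$ and $B=\{\varphi\ge1/2\}$.

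The image $f(A)$ lies in $\{h<1\}$, which deformation retracts to $S$. So if $c$
is a loop in $A$, then $c\times\{0\}$ is conjugate in $\pi_1X$ to an element of
$\G$. Applying $p_*$ shows that this element is conjugate in $\G$ to $c$. Hence
$c$ is clear.

The image $f(B)$ lies in $\{h>0\}$, which deformation retracts to $Z$. So if $c$
is a loop in $B$, then $c\times\{0\}$ is conjugate to a word in the $a_i$ and
the operators occurring in the relators. Applying $p_*$, which kills the $a_i$,
gives $[c]\in W_P$.
\end{proof}

The next lemma uses two classical facts.

\begin{enumerate}
\item[(D)] If two disjoint simple closed curves in the boundary of a compact
orientable 3-manifold are freely homotopic in the manifold, and are not
null-homotopic in it, then they cobound a properly embedded annulus. This is the
two-curve case of Shapiro and Whitehead's extension of Dehn's lemma to planar
surfaces \cite{sw58}.

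\item[(W)] Disjoint incompressible annuli in $S\times I$, each with one boundary
curve in $S\times\{0\}$ and the other in $S\times\{1\}$, can be made vertical by
an isotopy of $S\times I$ that is constant on $S\times\{0\}$
\cite[Lemma 3.4]{wald68}.
\end{enumerate}

\begin{lemma}\label{annuli}
If every component of a nonseparating system $C=c_1\cup\cdots\cup c_m$ is clear,
then $\ell$ can be isotoped off $C\times I$.
\end{lemma}

\begin{proof}
The classes $[c_j]\in H_1(S\times I)$ are linearly independent. By (D), each
$c_j\times\partial I$ bounds an annulus $E_j\subset X$, which is incompressible
in $S\times I$. Choose these in turn so that $E_j$ meets
$E_1\cup\cdots\cup E_{j-1}$ transversely in as few circles as possible.

Suppose that $E_1,\ldots,E_{j-1}$ are disjoint and that $E_j$ meets one of them,
say $E_i$. The class of a circle of $E_i\cap E_j$ is a multiple of both $[c_i]$
and $[c_j]$. It is therefore zero, and the circle bounds a disk in each annulus.
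Take a circle innermost on $E_i$, and replace its disk in $E_j$ by a pushed-off
copy of its disk in $E_i$. This lowers the number of circles, a contradiction.
So the annuli are disjoint. By (W), an isotopy carries their union to
$C\times I$, and hence carries $\ell$ off $C\times I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be any presentation, and take $A$ and $B$ from Lemma \ref{divide}. Among
the nonseparating systems of $S$ that lie in the interior of $A$, choose a
maximal one $C$, with $m$ components. Lemma \ref{annuli} gives $m\le n(\ell)$.

Surgery on $C$ produces a connected surface $\bar S=\bar A\cup B$ of genus
$g-m$. Every simple closed curve in $\bar A$ separates $\bar S$. Otherwise we
could move it off the surgery disks and off $\partial\bar A$, and add it to $C$.
Thus the components of $\bar A$ are planar, and every circle of $\partial B$
separates $\bar S$. Consequently the genera of the components of $B$ sum to
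$g-m$. So $B$ contains $g-m$ disjoint one-holed tori. Their homology spans a
symplectic subspace of $W_P$ of dimension $2(g-m)$, and therefore
$$rk_s(P)\ge2(g-m)\ge2(g-n(\ell)).$$

For the reverse inequality, choose a diagram of $\ell$ that misses a
nonseparating system $C'$ with $n(\ell)$ components. Write its Wirtinger
presentation $P'$ using lifts of arcs and crossings that lie in a single
component of the preimage of $S\setminus C'$ in $\tilde S$. Every operator that
occurs preserves this component, and so is freely homotopic to a loop in
$S\setminus C'$. Hence $W_{P'}\subset U^\perp$, where $U$ is the isotropic
subspace of dimension $n(\ell)$ spanned by the components of $C'$. The form on
$U^\perp$ has rank $2(g-n(\ell))$, so $rk_s(P')\le2(g-n(\ell))$.
\end{proof}

\section{Applications to virtual links.}

Virtual links can be regarded as links in thickened surfaces up to isotopy,
orientation-preserving homeomorphism of the surface, and destabilization
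\cite{cks}. Here surfaces may be disconnected, their genus is the sum over
components, and every component must carry part of the link. A
\emph{destabilization} is surgery on a curve that misses a diagram and either is
nonseparating or has part of the diagram on each side. A virtual link is
\emph{split} if it has a representative on a disconnected surface.

Kuperberg \cite[Theorem 1]{kup03} proved that every virtual link has exactly one
representative that cannot be destabilized after any isotopy. Destabilization
never raises the genus, so this representative has genus $vg(\ell)$. We need his
theorem only for part (2) below and its consequences.

\begin{cor}\label{genus}
Let $\ell\subset S\times I$ be a link.
\begin{enumerate}
\item[(1)] We have $rk_s(\tilde\pi_\ell)\ge2\,vg(\ell)$, with equality if and
only if $n(\ell)=g-vg(\ell)$. In particular, equality holds if $g=vg(\ell)$.
\item[(2)] If $\ell$ represents a non-split virtual link, then $g=vg(\ell)$ if
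and only if $rk_s(\tilde\pi_\ell)=2g$. Moreover, (\ref{claim}) holds whenever
$g\le vg(\ell)+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Surgery on $n(\ell)$ curves gives a representative of genus $g-n(\ell)$. Hence
$vg(\ell)\le g-n(\ell)\le g$, and Theorem \ref{main} gives (1).

If $\ell$ is non-split and $n(\ell)=0$, then no destabilization is possible, and
$g=vg(\ell)$ by Kuperberg's theorem. With (1), this proves the first assertion
of (2). It also shows that $g=vg(\ell)+1$ forces $n(\ell)=1$, which proves the
second.
\end{proof}

When $g\ge vg(\ell)+2$, the rank alone need not give the virtual genus. The
group still does.

\begin{theorem}\label{determines}
Let $\ell\subset S\times I$ and $\ell'\subset S'\times I$ be any representatives
of non-split virtual links. If their covering groups are isomorphic, then
$vg(\ell)=vg(\ell')$.
\end{theorem}

\begin{proof}
We use induction on $g$. If $rk_s(\tilde\pi_\ell)=2g$, as happens when $g=0$,
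then both links have virtual genus $g$ by Corollary \ref{genus}. Otherwise, by
Theorem \ref{main}, we can assume that $\ell$ misses $c\times I$ for some
nonseparating simple closed curve $c$.

By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{fm}, the isomorphism of
operator groups is induced by a homeomorphism of the surfaces. Mirror images
have the same virtual genus. So we can assume that $S=S'$ and that this
isomorphism is the identity. Writing $X'$ for the exterior of $\ell'$, we obtain
an isomorphism $\pi_1X'\to\pi_1X$ that fixes $\G$ and commutes with $p_*$.

Choose $f:S\to X$, transverse to $c\times I$, inducing
$\pi_1(S\times\{0\})\to\pi_1X'\to\pi_1X$. Since $p\circ f$ is homotopic to the
identity, $f^{-1}(c\times I)$ is homologous to $c$. It therefore has a component
$c'$ with nonzero, and hence primitive, homology class. The loop $f(c')$ lies in
$c\times I$, so it is freely homotopic to $c^k\times\{1\}$ for some $k$.
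Projecting to $S$ gives $c'\simeq c^k$, and thus $k=\pm1$. It follows that $c$
is clear for $\ell'$. By Lemma \ref{annuli}, we can assume that $\ell'$ also
misses $c\times I$.

Surgery on $c$ yields links $\bar\ell,\bar\ell'\subset\bar S\times I$. Let $F$
be the complement of a thin annular neighborhood of $c$, and put the basepoint
in $F$. The inclusion $F\subset\bar S$ extends to a map $q:S\to\bar S$, and
$q_*$ is surjective. A diagram in $F$ has a Wirtinger presentation whose
operators are loops in $F$. Applying $q_*$ to them gives a Wirtinger
presentation for the same diagram in $\bar S$. Hence $\tilde\pi_{\bar\ell}$ is
the quotient of $\tilde\pi_\ell$ by all relations $u^\nu=u$ with
$\nu\in\ker q_*$, and likewise for $\ell'$. The two quotients are isomorphic,
and the induction hypothesis applies.
\end{proof}

\section{An example.}

The verification below is independent of the results of Sections 3 and 4.

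\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.42]
\draw[gray] (0,0) rectangle (10,10);
\draw[thick] (0,5)--(1.5,5)--(4,10);
\draw[thick] (4,0)--(6,4)--(6,7)--(8.5,7)--(8.5,4)--(6.5,0);
\draw[thick] (6.5,10)--(4,5)--(5.7,5);
\draw[thick] (6.3,5)--(8.2,5);
\draw[thick,->] (8.8,5)--(10,5);
\filldraw[fill=gray!40] (7.25,6) circle (0.5);
\filldraw[fill=gray!40] (2,2) circle (0.5);
\node at (2.2,8) {$a$};
\node at (7.25,4.3) {$b$};
\end{tikzpicture}
\caption{A diagram in the torus. A handle is attached at the shaded disks.}
\label{finger}
\end{center}
\end{figure}

\begin{example}\label{counter}
Start with an essential simple closed curve in the torus. Push a finger from it
once around the torus, and pass the tip over the curve by a Reidemeister II move
(Figure \ref{finger}). The resulting diagram $D$ has two crossings, of opposite
signs. Its two complementary regions are disks. Remove a smaller disk from each,
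leaving a twice-holed torus $F$ that deformation retracts to $D$. Join the two
boundary circles by a handle to obtain a surface $S$ of genus 2 and a knot
$k\subset S\times I$.

Deleting the handle and retracting the finger shows that $k$ represents the
virtual unknot. Thus $k$ is non-split and $vg(k)=0$. We claim that
$rk_s(\tilde\pi_k)=2$.

The diagram has a long arc $a$, which passes over both crossings, and a short
arc $b$. Choose lifts so that $a$, $b$, $a^x$ are consecutive along the lifted
knot. Let $a^y$ and $a^z$ be the arcs passing over the two ends of $b$, in
order. Since the crossing signs are opposite, the Wirtinger relations are
$b=(a^y)^{-1}aa^y$ and $a^x=a^zb(a^z)^{-1}$, after inverting the generators if
necessary. Hence
\begin{equation}\label{pres}
\tilde\pi_k=\<a\mid a^x=waw^{-1}\>_\G,\qquad w=a^z(a^y)^{-1}.
\end{equation}
Collapsing the edge at the tip of the finger turns $D$ into a wedge of three
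loops $e_1,e_2,e_3$, numbered in the order of travel. Up to a common sign, the
homology classes of $y,z,x$ are $e_1$, $e_1+e_2$, $e_1+e_2+e_3$. So they form a
basis for $H_1(F;\R)$. This space injects into $H_1(S;\R)$, and the intersection
form on it has rank 2. It suffices to show that it lies in $W_P$ for every
presentation $P$.

Let $\epsilon:\tilde\pi_k\to\Z$ be the homomorphism sending each $a^\g$ to 1.
Call a homomorphism $\chi:\G\to\R_{>0}$ \emph{special} if there is a nonzero
function $\delta:\tilde\pi_k\to\R$ such that
$$\delta(uv)=\delta(u)+2^{\epsilon(u)}\delta(v),\qquad
\delta(u^\g)=\chi(\g)\delta(u).$$
Given any presentation $P$, such functions correspond to choices of values on
the generators that satisfy the linear equations $\delta(r_j)=0$. So whether
$\chi$ is special depends only on its values on the operators occurring in the
relators of $P$. For the presentation (\ref{pres}) we find
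$\delta(w)=(\chi(z)-\chi(y))\delta(a)$ and
$\delta(waw^{-1})=\delta(a)-\delta(w)$. Thus $\chi$ is special exactly when
$$1-\chi(x)+\chi(y)-\chi(z)=0.$$

Choose $\chi$ with $\chi(x)=2$, $\chi(y)=4$ and $\chi(z)=3$. Let $P$ be any
presentation, and let $\lambda$ be a linear functional on $H_1(S;\R)$ that
vanishes on $W_P$. Then $\chi e^{s\lambda}$ is special for every real $s$, so
$$1-2e^{s\lambda(x)}+4e^{s\lambda(y)}-3e^{s\lambda(z)}=0\qquad(s\in\R).$$
Distinct exponential functions are linearly independent, and no nonempty proper
subset of $\{1,-2,4,-3\}$ has sum zero. Hence
$\lambda(x)=\lambda(y)=\lambda(z)=0$. Therefore $W_P$ contains the classes of
$x,y,z$, and $rk_s(\tilde\pi_k)=2\ne2\,vg(k)$.
\end{example}

\begin{remark}
(1) The proof in \cite{csw} infers from \cite{kup03} that $g-vg(\ell)$
destabilizations can be performed on a single diagram; in our notation, that
$n(\ell)=g-vg(\ell)$. Kuperberg's theorem allows isotopies between the
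destabilizations. In the example, the finger can be retracted only after the
handle is gone.

(2) With an indeterminate $t$ in place of 2, the same calculation gives the
polynomial of \cite{csw} as $\Delta_0(k)=1-x+(1-t)(z-y)$, up to conventions. Its
symplectic rank is 2. So the bound $rk_s(\Delta_0)\le2\,vg$ of
\cite[Corollary 6.2]{csw} also fails for general representatives. That bound is
quoted in \cite{cdp} and extended there to other polynomials; we have not
examined the extensions.

(3) The genus computations in \cite{csw} for the virtual trefoil, Kishino's knot
and Stoimenow's link are unaffected. Each rests on a polynomial of symplectic
rank $2g$, and so needs only Corollary \ref{genus}(2). The analogous criterion
in \cite{sw20} is stated in this full-rank form.
\end{remark}

\end{document}
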